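\documentclass[draftclsnofoot,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title{A Short Proof of the Half-Bit Gap for Modulo-and-Forward over
the Untrusted Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the untrusted relay channel whose destination
jams the relay with Gaussian noise. Zhang, Fan, Peng and Poor
proposed a modulo-and-forward (MF) scheme for this channel. Using
existence theorems for nested lattice codes, they derived a secrecy
rate and stated that it is always within $1/2$ bit of the secrecy
capacity. A short analysis from first principles is given here. One
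random vector generates all three nested lattices, and one
Cauchy--Schwarz estimate leads to the power constraints, reliability
and secrecy. The proof recovers their rate, for their scheme, on
every channel. It also repairs an error: when the first hop is the
stronger one, their upper bound can fail, and their rate can be
arbitrarily far from capacity. If the relay reduces modulo the middle
lattice instead of the coarsest one, the same proof gives a rate that
is at least as large and is within $1/2$ bit of the secrecy capacity
on every channel.
\end{abstract}

\section{Introduction}

Channel noise can keep a message from an eavesdropper, as Wyner
\cite{wyner} showed for discrete channels and Leung-Yan-Cheong and
Hellman \cite{leung} for Gaussian ones. In the untrusted relay
channel, the eavesdropper is also the only link to the destination.
Secrecy is still possible if the destination jams the relay and later
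cancels its own jamming. He and Yener \cite{heyener} combined this
idea with compress-and-forward relaying. Other schemes, such as those
of Ren et al.\ \cite{ren}, jam with a lattice codeword and let the
relay decode a combination of codewords.

Zhang, Fan, Peng and Poor \cite{zfpp} proposed modulo-and-forward
(MF), in which the jamming is Gaussian and the relay only reduces its
observation modulo a lattice. Their main result
\cite[Theorem~1]{zfpp} asserts that MF achieves an explicit secrecy
rate $R_s$, and that $R_s$ is within one-half bit of capacity on every
channel. The difficult steps of the achievability proof are imported
from Erez and Zamir \cite{ez} and from Choo, Ling and Wong
\cite{choo}. The simplest source we know for the required lattice
chains is the work of Ordentlich and Erez \cite{oe}, which lifts
random codes over large prime fields.

Here we replace this machinery by one inequality comparing a Voronoi
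cell with a ball. Beyond elementary probability and Stirling's
formula, we use only textbook facts about entropy: the chain rule,
data processing, Fano's inequality and the Gaussian maximum entropy
bound. There are three contributions.
\begin{enumerate}
\item \textbf{A Short Lattice Construction:} We obtain a good nested
chain from one layered random lattice by keeping every $q$-th layer.
\item \textbf{A Self-Contained Analysis of MF:} We prove that the
scheme of \cite{zfpp} achieves $R_s$ on every channel, and that $R_s$
is within one-half bit of capacity if the first hop is no stronger
than the second.
\item \textbf{The Half-Bit Gap on Every Channel:} Without that
condition, the printed claim about $R_s$ is false, and we give a
counterexample. Changing the lattice used at the relay, within the
same proof, yields an MF rate that is at least $R_s$ and is always
within one-half bit of capacity.
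\end{enumerate}

Section II fixes the model. Section III describes the lattices and the
scheme, and proves reliability. Section IV proves the upper bound and
secrecy, states the theorem, and compares the proof with earlier ones.
Section V concludes, and two short appendices derive the lattice
estimates.

\section{System Model}

A source $S$ reaches a destination $D$ through a relay $R$ in two
phases of $n$ channel uses each. As in \cite{zfpp}, the hops have
known power gains $g_1$ and $g_2$, the noise variance is $\sigma^2$,
$S$ and $R$ have power $P_s$, and $D$ sends Gaussian noise of power
$P_d$ in the first phase. Rates are in bits per real use of a hop. Put
\begin{align*}
a=\frac{g_1P_s}{\sigma^2},\qquad b=\frac{g_2P_s}{\sigma^2},\qquad
c=\frac{g_2P_d}{\sigma^2},\qquad K=1+\frac{a}{1+c}.
\end{align*}
We assume $a,b,c>0$, since otherwise no positive secrecy rate is
possible. With the gains absorbed into the inputs, the channel is
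\begin{align}
Y_r=X_s+X_d+Z_r,\qquad Y_d=X_r+Z_d,
\end{align}
where $X_d\sim\Nc(0,cI_n)$ and $Z_r,Z_d\sim\Nc(0,I_n)$. The power
constraints are $\E\|X_s\|^2\le na$ and $\E\|X_r\|^2\le nb$.

The message $M$ is uniform on a finite set. All nodes know a public
random variable $\Omega$, which holds any dithers, and
$M,\Omega,X_d,Z_r,Z_d$ are independent. The source computes $X_s$ from
$(M,\Omega)$ and the relay computes $X_r$ from $(Y_r,\Omega)$, each
possibly with private randomness. The destination computes $\hat M$
from $(Y_d,X_d,\Omega)$. A secrecy rate $R$ is achievable, in Wyner's
sense, if for every $\epsilon>0$ and all large $n$ some code satisfies
\begin{align}\label{eq:def}
H(M)\ge n(R-\epsilon),\qquad \Pr(\hat M\ne M)\le\epsilon,\qquad
I(M;Y_r,\Omega)\le n\epsilon.
\end{align}
The secrecy capacity $C_s$ of this model is the supremum of these
rates.

In this notation, the rate and the proposed upper bound of \cite{zfpp}
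are
\begin{align}\label{eq:old}
R_s=\frac12\Big[\log\Big(\frac12+\frac{ab}{a+b}\Big)-\log K\Big]^+,
\qquad
U=\frac12\Big[\log\frac{1+\min\{a,b\}}{K}\Big]^+,
\end{align}
where $[x]^+=\max\{x,0\}$. We will achieve the two rates
\begin{align}\label{eq:new}
R_1=\frac12\Big[-\log\Big(\frac{K}{1+a}+\frac{K}{1+b}\Big)\Big]^+,
\qquad
R_0=\frac12\Big[-\log\Big(\frac{K}{1+a}+\frac{1}{1+b}\Big)\Big]^+.
\end{align}

\section{Modulo-and-Forward Scheme}

The scheme uses three lattices
$\Lambda_1\subset\Lambda_0\subset\Lambda$, and the relay reduces modulo
$\Lambda_j$ for a fixed $j\in\{0,1\}$. The choice $j=1$ is the scheme
of \cite{zfpp}. We treat both choices together, aiming at the rate
$R_j$, which we may assume is positive.

\subsection{Nested Lattices}

For a lattice $\Gamma\subset\R^n$, let $x\bmod\Gamma$ be the shortest
vector in $x+\Gamma$, with ties broken lexicographically. These vectors
form the Voronoi cell $\Vc_\Gamma$, and
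$Q_\Gamma(x)=x-(x\bmod\Gamma)$ is a lattice point nearest to $x$.
Volume is written $|\cdot|$, and $\Bc(r)$ is the ball of radius $r$
about the origin.

Given $\eta>0$, draw $t$ uniformly from $\R^{n-1}/n\Z^{n-1}$ and set
\begin{align}\label{eq:ensemble}
\Gamma(t,\eta)=\{(nz+kt,\;k\eta):z\in\Z^{n-1},\ k\in\Z\}.
\end{align}
This lattice consists of layers indexed by $k$, and its cell $\Vc$ has
volume $n^{n-1}\eta$. Keeping every $q$-th layer gives the sublattice
$\Gamma(qt,q\eta)$. Since $qt$ is again uniform, the sublattice is a
random lattice of the same kind. Appendix~\ref{app:ball} shows that,
for every $\Bc=\Bc(r)$ with $0<r<n/2$,
\begin{align}\label{eq:ball}
\E_t\frac{|\Vc\setminus\Bc|}{|\Vc|}\le\frac{|\Vc|}{|\Bc|},
\qquad
\E_t\frac{|\Bc\setminus\Vc|}{|\Bc|}\le\frac{|\Bc|}{|\Vc|}.
\end{align}
Thus a slightly larger ball contains most of the cell, and the cell
contains most of a slightly smaller ball.

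Fix $\theta\in(0,1)$. Say that a sequence of lattices $\Gamma$, indexed
by $n$, has \emph{level} $u$ if, for some $\kappa>0$ and all large $n$,
\begin{align}\label{eq:level}
\log|\Vc_\Gamma|=\frac n2\log(2\pi eu)+o(n),\quad
\E\|T\|^2\le nu+o(n),\quad
\Pr(G\notin\Vc_\Gamma)\le2^{-\kappa n},
\end{align}
where $T$ is uniform on $\Vc_\Gamma$ and $G\sim\Nc(0,\theta uI_n)$.
Appendix~\ref{app:level} deduces from \eqref{eq:ball} that there are
deterministic chains $\Lambda_1\subset\Lambda_0\subset\Lambda$ with any
prescribed levels $u_1>u_0>u_f>0$.

The noise in the scheme will be a \emph{mixture}
$N=\sum_i\gamma_iN_i$. This means a fixed finite linear combination of
independent vectors, each $N_i$ being either $\Nc(0,s_iI_n)$ or uniform
on the cell of a lattice of level $s_i$. We call $\sum_i\gamma_i^2s_i$
its \emph{nominal variance}. If $T$ is uniform on a cell $\Vc$ of
level $s$, then \eqref{eq:level} bounds its relative entropy by
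\begin{align*}
D\big(T\,\|\,\Nc(0,sI_n)\big)
=-\log|\Vc|+\frac n2\log(2\pi s)+\frac{\E\|T\|^2}{2s}\log e\le o(n).
\end{align*}
Now let $\Gamma$ have level $u$, and let $N$ have nominal variance
$\theta u$. Replacing each $N_i$ by an independent $\Nc(0,s_iI_n)$
vector turns $N$ into $G$. Relative entropy adds over independent
components, so data processing gives $D(N\|G)=o(n)$. Data processing
through the indicator of $\Vc_\Gamma$ then gives
\begin{align*}
D(N\|G)\ge\Pr(N\notin\Vc_\Gamma)\log\frac1{\Pr(G\notin\Vc_\Gamma)}-1
\ge\kappa n\Pr(N\notin\Vc_\Gamma)-1.
\end{align*}
Dividing by $n$ proves the only decoding fact we need.

\begin{lemma}\label{lem:decode}
If $\Gamma$ has level $u$ and $N$ is a mixture of nominal variance
$\theta u$, then $\Pr(N\notin\Vc_\Gamma)\to0$.
\end{lemma}

\subsection{Lattice Encoding at $S$}

Give $\Lambda_1,\Lambda_0,\Lambda$ the levels
\begin{align}\label{eq:levels}
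u_1=a,\qquad u_0=\frac{a}{\theta K},\qquad
u_f=\frac1\theta\Big(\frac{a}{1+a}+\frac{u_j}{1+b}\Big).
\end{align}
Since $Ku_1/a=K$ and $Ku_0/a=1/\theta$, we have
\begin{align}\label{eq:rate}
\frac12\log\frac{u_0}{u_f}
=-\frac12\log\Big(\frac{K}{1+a}+\frac{Ku_j/a}{1+b}\Big)
\longrightarrow R_j\qquad\text{as }\theta\to1.
\end{align}
As $K>1$ and $R_j>0$, the ordering $u_1>u_0>u_f$ holds for $\theta$
near $1$.

The message $M$ is uniform on $\Lambda\cap\Vc_{\Lambda_0}$, and the
source privately draws $W$ uniformly from
$\Lambda_0\cap\Vc_{\Lambda_1}$. The sizes of these sets are ratios of
cell volumes, so
\begin{align}\label{eq:entropies}
H(M)=\frac n2\log\frac{u_0}{u_f}+o(n),\qquad
H(W)=\frac n2\log(\theta K)+o(n).
\end{align}
Let $\Omega=(\Omega_s,\Omega_r)$ consist of independent dithers,
uniform on $\Vc_{\Lambda_1}$ and $\Vc_{\Lambda_j}$ respectively. The
source sends
\begin{align}
X_s=(M+W+\Omega_s)\bmod\Lambda_1.
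\end{align}
Translation modulo a lattice preserves the uniform law on its cell.
Hence $X_s$ is uniform on $\Vc_{\Lambda_1}$, and
$\E\|X_s\|^2\le na+o(n)$.

\subsection{Modulo Operation at $R$}

With $\beta=a/(1+a)$, the relay forms
\begin{align}
T=(\beta Y_r+\Omega_r)\bmod\Lambda_j,\qquad X_r=\sqrt{b/u_j}\;T.
\end{align}
For $j=1$, the factor $\sqrt{b/u_1}=\sqrt{g_2/g_1}$ only reflects our
normalization. Because of the dither $\Omega_r$, the vector $T$ is
uniform on $\Vc_{\Lambda_j}$ and independent of $(X_s,Z_r,Z_d)$. In
particular, $\E\|X_r\|^2\le nb+o(n)$.

\subsection{Lattice Decoding at $D$}

With $\alpha=b/(1+b)$, the destination computes
\begin{align}
\tilde Y=\alpha\sqrt{u_j/b}\;Y_d-\beta X_d-\Omega_s-\Omega_r,\qquad
\hat M=Q_\Lambda(\tilde Y)\bmod\Lambda_0.
\end{align}
Modulo $\Lambda_0$ we have $T\equiv\beta Y_r+\Omega_r$ and
$X_s\equiv M+\Omega_s$, for either value of $j$. Therefore
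$\tilde Y\equiv M+N_d\pmod{\Lambda_0}$, where
\begin{align*}
N_d=(\beta-1)X_s+\beta Z_r+(\alpha-1)T+\alpha\sqrt{u_j/b}\;Z_d.
\end{align*}
This is a mixture of nominal variance
\begin{align*}
\frac{a+a^2}{(1+a)^2}+\frac{u_j+bu_j}{(1+b)^2}=\theta u_f.
\end{align*}
Since $\hat M=M$ whenever $N_d\in\Vc_\Lambda$,
Lemma~\ref{lem:decode} gives $\Pr(\hat M\ne M)\to0$.

\section{Secrecy Capacity Analysis}

Part A of this section bounds $C_s$ from above. Part B bounds the
leakage of the scheme and evaluates the gap, and Part C relates the
argument to earlier work.

\subsection{Upper Bound on Secrecy Rate}

Take any code satisfying \eqref{eq:def}, and write
$I_d=I(M;Y_d,X_d,\Omega)$. Fano's inequality gives
$(1-\epsilon)H(M)\le1+I_d$. The second hop imposes
\begin{align*}
I_d=I(M;Y_d\mid X_d,\Omega)\le h(Y_d)-h(Z_d)\le\frac n2\log(1+b).
\end{align*}
For the first hop, put $\mu=c/(1+a+c)$. Data processing and the secrecy
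constraint give
\begin{align*}
I_d\le I(M;Y_r,X_d,\Omega)
&\le n\epsilon+I(M;X_d\mid Y_r,\Omega)\\
&\le n\epsilon+h(X_d\mid Y_r)-h(X_d\mid Y_r,\Omega,M,X_s)\\
&\le n\epsilon+h(X_d-\mu Y_r)-h(X_d\mid X_d+Z_r)\\
&\le n\epsilon+\frac n2\log\frac{1+a}{K}.
\end{align*}
In the last step, $X_d-\mu Y_r$ has power at most
$(1-\mu)^2c+\mu^2(1+a)=c(1+a)/(1+a+c)$ per coordinate, while $X_d$
given $X_d+Z_r$ is white Gaussian with variance $c/(1+c)$. Letting
$n\to\infty$ and then $\epsilon\to0$, we obtain
\begin{align}\label{eq:converse}
C_s\le\bar C:=\frac12\log\min\Big\{\frac{1+a}{K},\;1+b\Big\}.
\end{align}

\subsection{Achievable Secrecy Rate with MF}

\subsubsection{Leakage to the Relay}
Return to the scheme of Section III, and put $\gamma=a/(1+a+c)$. Then
\begin{align*}
\gamma Y_r-M-\Omega_s\equiv W+N_r\pmod{\Lambda_1},\qquad
N_r=(\gamma-1)X_s+\gamma(X_d+Z_r).
\end{align*}
The mixture $N_r$ has nominal variance
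$(1-\gamma)^2a+\gamma^2(1+c)=a/K=\theta u_0$. By
Lemma~\ref{lem:decode}, rounding the left side to $\Lambda_0$ and
reducing modulo $\Lambda_1$ returns $W$ with probability tending to
one. Hence $H(W\mid M,Y_r,\Omega)=o(n)$ by Fano's inequality. Since
$M,W,\Omega$ are independent, \eqref{eq:entropies} gives
\begin{align}
I(M;Y_r,\Omega)
&=I(M,W;Y_r\mid\Omega)-H(W)+H(W\mid M,Y_r,\Omega)\notag\\
&\le h(Y_r)-h(X_d+Z_r)-\frac n2\log(\theta K)+o(n)\notag\\
&\le\frac n2\log K-\frac n2\log(\theta K)+o(n)
=\frac n2\log\frac1\theta+o(n).
\end{align}
As $\theta\to1$, the leakage rate tends to zero, and the message rate
tends to $R_j$ by \eqref{eq:rate}. To absorb the $o(n)$ terms in the
two power constraints, design the scheme for a slightly smaller $P_s$.
Since $R_j$ is continuous in $P_s$, the rate $R_j$ is achievable.

\subsubsection{Gap to the Secrecy Capacity}
For $x,y>0$, let
\begin{align*}
F(x,y)=\Big(\frac1x+\frac1y\Big)^{-1}
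=\frac{x+y}{4}-\frac{(x-y)^2}{4(x+y)}.
\end{align*}
The first form shows that $F(x,y)\ge\frac12\min\{x,y\}$. Applied at
$((1+a)/K,1+b)$ and at $(a,b)$, this gives
\begin{align}
R_0\ge\bar C-\tfrac12,\qquad R_s\ge U-\tfrac12.
\end{align}
The second form shows that $F(1+a,1+b)\ge\frac12+F(a,b)$, so
$R_1\ge R_s$. Also $R_0\ge R_1$, because $K>1$. Finally,
$(1+a)/(1+\min\{a,b\})\le\max\{1,a/b\}$ gives
$\bar C\le U+\frac12[\log(g_1/g_2)]^+$. We have thus proved the main
result.

\begin{theorem}\label{thm:main}
The following hold for every channel realization.
\begin{enumerate}
\item MF with relay lattice $\Lambda_1$, as proposed in \cite{zfpp},
achieves the secrecy rate $R_1\ge R_s\ge U-\frac12$. Moreover,
\begin{align}\label{eq:gap}
C_s-R_s\le\frac12+\frac12\Big[\log\frac{g_1}{g_2}\Big]^+,
\end{align}
so $R_s$ is within one-half bit of $C_s$ when $g_1\le g_2$.
\item MF with relay lattice $\Lambda_0$ achieves the secrecy rate
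$R_0\ge R_s$, and $C_s-R_0\le\frac12$.
\end{enumerate}
\end{theorem}

The right side of \eqref{eq:gap} does not depend on the powers. Hence
the original scheme attains the full generalized secure degrees of
freedom, as stated in \cite[Theorem~2]{zfpp}.

\subsection{Comparison with Earlier Work}

\subsubsection{Comparison with the Original Statement}
The last term of \eqref{eq:gap} cannot be dropped. Take
$P_s=P_d=\sigma^2$, $g_2=s$ and $g_1=s^2+s$. Then $K=1+s=1+b$, so
$R_s=U=0$. However, $K/(1+a)$ and $1/(1+b)$ are both less than $1/s$,
and so
\begin{align}
C_s\ge R_0>\frac12\log\frac s2.
\end{align}
This exceeds one bit at $s=8$ and is unbounded in $s$. Thus $U$ is not
an upper bound on $C_s$, and $R_s$ is not within any constant of $C_s$.
The compress-and-forward rate of \cite[Theorem~1]{heyener} confirms
this independently. With equal phases and the source backed off to a
received power of $s$, it equals
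$\frac12\log\big((1+s)^3/(1+2s)^2\big)$, which is also unbounded.

The expression $U$ charges the randomization rate $\frac12\log K$ to
both hops, whereas the random word $W$ need not cross the second one.
Reducing modulo $\Lambda_0$ erases $W$ at the relay. The idea of
discarding the random part of a codeword by a modulo operation at the
relay appears in \cite{ren}, whose own schemes use a lattice jammer and
a decoding relay. That paper also records $R_1$ as the rate of MF.

\subsubsection{Comparison with Earlier Proofs}
The route through \cite{ez} needs Rogers' covering lattices, a
Poltyrev-good fine lattice and a pointwise density bound for mixture
noise, followed by the wiretap theorem of \cite{choo}. The route
through \cite{oe} avoids covering lattices and also handles
non-Gaussian channel noise. It still needs nested codes over a growing
prime field, their lifting to $\R^n$, proofs of goodness for
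quantization and for coding, and a concentration theorem for mixtures.
In the present proof, nesting is the substitution
$(t,\eta)\mapsto(qt,q\eta)$, both kinds of goodness come from one
inequality, and mixtures are handled by data processing. No finite
field or discretization is involved.

The individual ingredients have precedents. Layered ensembles such as
\eqref{eq:ensemble} come from classical proofs of the
Minkowski--Hlawka theorem \cite{dr}. For a single Haar-random lattice,
inequality \eqref{eq:cs} below was derived from Siegel's mean value
theorem in \cite{orw,ordentlich}. Ordentlich \cite{ordentlich} used it
to bound both the second moment and the Gaussian error probability,
and Appendix~\ref{app:level} follows that idea. What we add is that the
inequality holds exactly, by an elementary argument, in an ensemble
that contains its own nested chains. The relative entropy identity for
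a Voronoi cell is due to Zamir and Feder \cite{zf}, and the step after
it is the usual change of measure from error exponent theory. The
leakage calculation is Wyner's \cite{wyner}, and the first steps of the
upper bound follow \cite[Section~IV-A]{heyener}.

\section{Conclusion}

We have analyzed modulo-and-forward using one estimate for a layered
random lattice and one decoding lemma, applied once at the destination
and once at the relay. The scheme of \cite{zfpp} achieves its stated
rate on every channel, and that rate is within $1/2$ bit of the secrecy
capacity when $g_1\le g_2$. When the relay uses the middle lattice, the
half-bit guarantee holds on every channel.

\appendices
\section{Derivation of Eq. (\ref{eq:ball})}\label{app:ball}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Write $\Gamma=\Gamma(t,\eta)$, and for $y\in\R$ let
\begin{align*}
f(y)=\int_{\R^{n-1}}\big|\Bc\cap\big(\Bc+(x,y)\big)\big|\,dx.
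\end{align*}
Then $\int f=|\Bc|^2$ by Fubini's theorem. Two equal balls overlap less
as their centers move apart, so $f$ is even and nonincreasing in $|y|$.
Consequently $\sum_{k\ne0}\eta f(k\eta)\le|\Bc|^2$.

We sum $|\Bc\cap(\Bc+\lambda)|$ over $\lambda\in\Gamma$, layer by
layer. In layer $0$ only the origin contributes, since $2r<n$. For
$k\ne0$, the shift $kt$ is uniform modulo $n\Z^{n-1}$, so layer $k$
contributes $f(k\eta)/n^{n-1}$ on average. As $|\Vc|=n^{n-1}\eta$,
\begin{align}\label{eq:mean}
\E_t\sum_{\lambda\in\Gamma}|\Bc\cap(\Bc+\lambda)|
\le|\Bc|+\frac{|\Bc|^2}{|\Vc|}.
\end{align}

Let $m(x)$ count the points of $x+\Gamma$ in $\Bc$. The translates of
$\Vc$ tile $\R^n$, so
\begin{align*}
\int_\Vc m=|\Bc|,\qquad
\int_\Vc m^2=\int_\Bc m=\sum_{\lambda\in\Gamma}|\Bc\cap(\Bc+\lambda)|.
\end{align*}
A point of $\Vc$ is shortest in its coset, so $m$ vanishes on
$\Vc\setminus\Bc$. The Cauchy--Schwarz inequality in $(t,x)$ therefore
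gives $|\Bc|^2\le\E_t|\Vc\cap\Bc|\cdot\E_t\int_\Vc m^2$. With
\eqref{eq:mean}, this becomes
\begin{align}\label{eq:cs}
\E_t|\Vc\cap\Bc|\ge\frac{|\Vc|\,|\Bc|}{|\Vc|+|\Bc|}.
\end{align}
Subtracting \eqref{eq:cs} from $|\Vc|$ and from $|\Bc|$ gives the two
inequalities in \eqref{eq:ball}.

\section{Derivation of Eq. (\ref{eq:level})}\label{app:level}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Let $u_1>u_0>u_f>0$, and let $n$ be large. Take
$\Lambda=\Gamma(t,\eta)$ with cell volume $|\Bc(\sqrt{nu_f})|$. Keep
every $\lfloor(u_0/u_f)^{n/2}\rfloor$-th layer of $\Lambda$ to form
$\Lambda_0$, and every $\lfloor(u_1/u_0)^{n/2}\rfloor$-th layer of
$\Lambda_0$ to form $\Lambda_1$. Consider any one of the three
lattices, with cell $\Vc$ and intended level $u$. It obeys
\eqref{eq:ball}, and
\begin{align}
\tfrac14|\Bc(\sqrt{nu})|\le|\Vc|\le|\Bc(\sqrt{nu})|.
\end{align}
By Stirling's formula, the first condition in \eqref{eq:level} holds
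for every $t$.

For $T$ uniform on $\Vc$, the first inequality in \eqref{eq:ball} gives
\begin{align}\label{eq:tail}
\E_t\Pr\big(\|T\|>\sqrt{nu}+1\big)
\le\big(1+1/\sqrt{nu}\big)^{-n}=o(n^{-3}).
\end{align}

For $G\sim\Nc(0,\theta uI_n)$, let $\rho^2=\|G\|^2+2\theta u\xi$, where
$\xi$ is an independent exponential variable of mean one. The density
of $(G,\rho^2)$ at $(x,s)$ is proportional to
$e^{-s/(2\theta u)}\mathbf 1\{\|x\|^2\le s\}$. Hence, given $\rho$, the
vector $G$ is uniform on $\Bc(\rho)$. Fix $\theta'\in(\theta,1)$.
Conditioning on $\rho$ and using the second inequality in
\eqref{eq:ball}, we get
\begin{align}\label{eq:gauss}
\E_t\Pr(G\notin\Vc)\le\Pr(\rho^2>n\theta'u)+4(\theta')^{n/2}.
\end{align}
Since $\rho^2/(\theta u)$ is chi-squared with $n+2$ degrees of freedom,
the Chernoff bound shows that the right side is exponentially small.

Over the three lattices, \eqref{eq:tail} and \eqref{eq:gauss} bound the
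means of six nonnegative functions of $t$. By Markov's inequality, some
$t$ makes each of them at most seven times its bound. Fix such a $t$.
The third condition in \eqref{eq:level} then holds.

It remains to check the second condition. The layer spacing
$|\Vc|/n^{n-1}$ is less than $n$, so every point of $\R^n$ differs from
some lattice point by at most $n/2$ in each coordinate. Thus
$\|T\|^2\le n^3$ always, and
\begin{align*}
\E\|T\|^2\le(\sqrt{nu}+1)^2+n^3\cdot o(n^{-3})=nu+o(n).
\end{align*}
All three lattices therefore satisfy \eqref{eq:level}.

\end{document}
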